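\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[headings]{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\height}{height}
\newcommand{\CR}{\mathcal R}
\newcommand{\CH}{\mathcal H}
\newcommand{\LL}{\mathbb L}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gp}{\mathfrak p}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Which Modules over an Exterior Algebra Occur as Tor?}
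\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a regular local ring containing a field, with maximal ideal $\gm$ and residue field $k$, and let $R=S/I$ be a complete intersection of codimension $c$. For an $R$-module $M$, the vector space $\Tor^S(M,k)$ is a module over an exterior algebra $E$, and $\Ext_R(M,k)$ is a module over the polynomial ring of CI operators. We show that if $I\subset\gm^{c+2}$, then every graded $E$-module concentrated in degrees $0,\dots,\dim S$ becomes some $\Tor^S(M,k)$ after adding syzygies of $k$.

Eisenbud, Peeva and Schreyer proved that $\Tor^S(M,k)$ has regularity $1$ when $M$ is a high syzygy. For $c\geq 4$ we prove that the converse holds, in the same stable sense, if and only if $I\subset \gm^c$. This is also the exact condition under which every module over the ring of CI operators is some $\Ext_R(M,k)$, up to free summands and truncation.

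The proofs use a construction with inverse polynomials and an obstruction that comes from matrix factorizations of $t^d$.
\end{abstract}

\maketitle

\section{Introduction}

We fix a regular local ring $(S,\gm,k)$ of dimension $n$ that contains a field, and a regular sequence $f_1,\dots,f_c\in\gm^2$. We put $I=(f_1,\dots,f_c)$ and $R=S/I$. The \emph{order} of $I$ is
$$d:=\max\{j\mid I\subset\gm^j\}.$$
Modules are finitely generated unless we say otherwise. For an $R$-module $M$, homotopies for the $f_i$ make $\Tor^S(M,k)$ a graded module over
$$E:=k\langle e_1,\dots,e_c\rangle,\qquad \deg e_i=1,$$
an exterior algebra whose maximal ideal we call $E_+$. The CI operators make $\Ext_R(M,k)$ a graded module over
$$\CR:=k[\chi_1,\dots,\chi_c],\qquad\deg\chi_i=2.$$
We write $\Omega^j_R$ and $\Omega^j_E$ for $j$-th syzygies in minimal free resolutions.

Eisenbud, Peeva and Schreyer \cite{EPS} described these two modules when $M$ is a high syzygy. In that case $\Tor^S(M,k)$ is generated in degrees $0$ and $1$ and has regularity $1$, and it determines $\Ext_R(M,k)$ through the Bernstein-Gel'fand-Gel'fand correspondence. We take up the reverse question: which $E$-modules, and which $\CR$-modules, come from $R$-modules?

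There are numerical restrictions. For instance, the Euler characteristic of $\Tor^S(M,k)$ is zero. To separate these from restrictions on the module structure, we allow extra summands of the simplest kind. An $E$-module is \emph{standard} if it is a finite direct sum of shifts of the modules $\Omega^j_E(k)$, $j\geq0$. A graded $\CR$-module $U$ is \emph{stably realizable} if there are an $R$-module $M$ and a graded free $\CR$-module $P$ such that $\Ext_R(M,k)$ and $U\oplus P$ are isomorphic in high degrees.

Our first result says that when $I$ has large order, the only restriction that remains is the range of degrees.

\begin{thm}\label{A}
Let $T$ be a graded $E$-module concentrated in degrees $0,\dots,n$. If $E_+^{d-1}T=0$, which is automatic when $d\geq c+2$, then there is an $R$-module $M$ with
$$\Tor^S(M,k)\cong T\oplus W,\qquad W \text{ standard}.$$
\end{thm}

Our main result identifies the rings over which the description in \cite{EPS} has a converse.

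\begin{thm}\label{B}
If $c\geq4$, the following conditions are equivalent.
\begin{enumerate}
\item $I\subset\gm^c$.
\item For each $E$-module $T$ that is generated in degrees $0$ and $1$ and has regularity at most $1$, there is an $R$-module $M$ such that, for all $j\gg0$,
$$\Tor^S(\Omega^{2j}_RM,k)\cong \Omega^j_E(T)(j)\oplus W_j,\qquad W_j\text{ standard}.$$
\item Every graded $\CR$-module is stably realizable.
\end{enumerate}
\end{thm}

Condition (iii) says that the sheaves on $\mathbb P^{c-1}$ defined by $\Ext^{\even}_R(M,k)$ and $\Ext^{\odd}_R(M,k)$ can be prescribed independently of each other, up to sums of line bundles. Condition (ii) also prescribes the extension between the two linear strands of Tor, which was observed in \cite[Section 4]{EPS} to split in many examples.

The threshold in Theorem~\ref{B} comes from two statements that apply to every order $d$. Let $\bar f_i$ be the class of $f_i$ in $\gm^d/\gm^{d+1}$. We say that a homogeneous prime $\gp\subset\CR$ \emph{has order $d$} if $\sum\chi_i\otimes\bar f_i$ is nonzero in $\CR/\gp\otimes_k\gm^d/\gm^{d+1}$.

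\begin{thm}\label{C}
Let $U$ be a graded $\CR$-module.
\begin{enumerate}
\item If $d\geq3$ and $\pd_{\CR}U\leq d-1$, then $U$ is stably realizable.
\item Suppose that $U$ is stably realizable and concentrated in even degrees. If a minimal prime $\gp$ of $U$ has order $d$, then $\height\gp\leq d-1$. If moreover $d=2$, then $\gp=0$.
\end{enumerate}
\end{thm}

Section~\ref{S2} recalls how DG modules give rise to $R$-modules. The main construction is in Section~\ref{S3}, and Section~\ref{S4} derives the existence statements from it. The obstruction is proved in Section~\ref{S5}, and the two are combined in Section~\ref{S6}.

\medskip
\noindent{\bf Remark.}
We do not determine which modules occur with no extra summands. For $c=n$ and varying $I$, that problem includes finding all Betti sequences of $S$-modules of finite length. It therefore includes the Buchsbaum-Eisenbud-Horrocks conjecture, on which we prove nothing.

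\begin{example}\label{ex}
Let $n=c=2$ and $d\geq3$, and take $T=E/(e_1)$. The proof of Theorem~\ref{A} gives a module $M$ with
$$\Tor^S(M,k)\cong T\oplus k^3\oplus E_+(1)\oplus (E_+)^{\oplus4}.$$
The summands contribute to the Betti numbers of $M$ over $S$ as follows:
$$
\begin{array}{r|ccc}
&0&1&2\\ \hline
T&1&1&\cdot\\
k^3&3&\cdot&\cdot\\
E_+(1)&2&1&\cdot\\
(E_+)^{\oplus4}&\cdot&8&4\\ \hline
\text{total}&6&10&4
\end{array}
$$
In high degrees $\Ext_R(M,k)$ is $\CR/(\chi_2)\oplus\CR^3\oplus\CR(2)\oplus\CR(1)^4$. Thus its even part has torsion and its odd part has none. By Theorem~\ref{C}(ii), no module has this Ext when $f_1\notin\gm^3$.
\end{example}

\noindent{\bf Related Work.}
Avramov and Iyengar \cite{AI1} and Bergh \cite{Be} showed that every homogeneous closed subset of $\operatorname{Spec}\CR$ is the support of some $\Ext_R(M,k)$. Our results concern the module rather than its support. Realization questions for Ext are also the subject of unpublished work of Avramov and Jorgensen, cited in \cite{Jo}, which we have not seen. Benson and Pevtsova \cite{BP} realize vector bundles by a different functor, defined on modules of constant Jordan type.

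The passage between $R$-modules and DG modules over $E$ is due to Avramov and Buchweitz \cite{AB}; see also \cite{AI2}. Iyengar and Walker \cite{IW} used equations of order at least $3$ to build modules with unexpectedly small Betti numbers. The way that quadratic equations tie together even and odd Betti numbers, including a theorem of Avramov, Packauskas and Walker, is treated in \cite{ASY}; the case $d=2$ of Theorem~\ref{C}(ii) reflects the same phenomenon. The induction in Section~\ref{S5} is a form of Kelly's ghost lemma \cite{Ke}, which was applied to complete intersections in \cite{ABIM}.

\section{DG modules over the Koszul complex}\label{S2}

This section is a review. Let $A=S\langle e_1,\dots,e_c\rangle$, with $\partial e_i=f_i$, be the Koszul complex, considered as a DG algebra. The map $A\to R$ is a quasi-isomorphism, and $k\otimes_SA=E$ with zero differential. We write $\Sigma$ for the shift that raises homological degrees by $1$.

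Let $D$ be $A$ or $E$, and let $C$ be a DG $D$-module whose total homology is finitely generated over $D_0$. Then $C$ has a \emph{minimal resolution}. This is a quasi-isomorphism $Q\to C$ such that $Q$ is free as a graded $D$-module, on a basis that is bounded below and finite in each degree, and $k\otimes_DQ$ has zero differential. It is built by killing minimal generators of homology one degree at a time. By the lifting property of such modules \cite[Section 1.3]{Av} and Nakayama's lemma, the isomorphism class of $Q$ depends only on the quasi-isomorphism class of $C$.

The elements of $Q$ of degree less than $j$ generate a DG submodule $Q^{<j}$. We put
$$Q\langle j\rangle:=\Sigma^{-j}(Q/Q^{<j}).$$

Let $X$ be a DG $E$-module that is bounded below and finite-dimensional in each degree. Write $X^\vee$ for its graded dual, graded cohomologically, and $\partial^\vee,e_i^\vee$ for the transposes of $\partial,e_i$. Set
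$$\LL(X):=\Big(\CR\otimes_kX^\vee,\ \partial^\vee+\sum\chi_ie_i^\vee\Big).$$
The functor $\LL$ is exact. It preserves quasi-isomorphisms, as one sees from the filtration by degree in the $\chi_i$. The module $\LL(k)=\CR$ is free, while $\LL(E)$ is a Koszul complex with homology $k$.

Suppose that an $S$-free resolution $F$ of an $R$-module $M$ is a DG $A$-module. Multiplication by $e_i$ is then a homotopy for $f_i$, and
\begin{equation}\label{shamash}
\Tor^S(M,k)\cong H(k\otimes_SF),\qquad \Ext_R(M,k)\cong H\big(\LL(k\otimes_SF)\big)
\end{equation}
as modules over $E$ and $\CR$, respectively. The first formula is the definition of the action \cite[Section 2]{EPS}. The second comes from the Eisenbud-Shamash resolution; see \cite[Section 7]{Ei} and \cite{AB}.

\begin{lemma}\label{trunc}
Let $C$ be a DG $A$-module with finitely generated homology. Let $Q$ be its minimal resolution, and put $\overline Q=k\otimes_SQ$. There is an $R$-module $M$ such that:
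\begin{enumerate}
\item $\Tor^S(\Omega^j_RM,k)\cong H(\overline Q\langle j\rangle)$ for all $j\gg0$;
\item $\Ext_R(M,k)$ and $H(\LL\overline Q)$ are isomorphic in high degrees.
\end{enumerate}
If $H_i(C)=0$ for $i>0$, then $M$ can be chosen so that {\rm(i)} holds for all $j\geq0$.
\end{lemma}

\begin{proof}
The complex $P=R\otimes_AQ$ is a minimal complex of free $R$-modules with homology $H(C)$, and $Q/Q^{<j}\to P_{\geq j}$ is a quasi-isomorphism. Suppose that $H_i(C)=0$ for $i>j$. Then $Q\langle j\rangle$ is an $S$-free resolution of
$$M_j:=\coker(P_{j+1}\to P_j),$$
and $M_{j+1}\cong\Omega_RM_j$. If this applies to $j=0$, take $M=M_0$. In general $M_j$ is maximal Cohen-Macaulay for large $j$. As $R$ is Gorenstein, such a module is a $j$-th syzygy up to free summands. Hence there is an $M$ with $\Omega^j_RM\cong M_j$ for all $j\gg0$.

Now (i) follows from \eqref{shamash}. So does (ii), because $\overline Q{}^{<j}$ has a finite filtration by shifts of $E$, and thus $H(\LL(\overline Q{}^{<j}))$ is finite-dimensional.
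\end{proof}

\section{A construction with inverse polynomials}\label{S3}

A DG $E$-module $X$ can be viewed as a DG $A$-module, but applying $k\otimes^{\mathbf L}_S-$ to it gives $2^n$ shifted copies of $X$. We will enlarge $X$ so that the action of $E$ survives on just one copy. We call an $E$-module \emph{trivial} if $E_+$ annihilates it.

\begin{prop}\label{main}
Let $X$ be a finite-dimensional DG $E$-module with $E_+^{d-1}X=0$. There is a DG $A$-module $C$ of finite length whose minimal resolution $Q$ satisfies
$$k\otimes_SQ\simeq X\oplus V$$
as DG $E$-modules, where $V$ is a finite-dimensional trivial module with zero differential. If $X_i=0$ for $i>n$, then $C_i=0$ for $i>0$.
\end{prop}

\begin{proof}
Completing $S$ changes neither the DG modules of finite length nor $k\otimes_SQ$. So we may assume that $S=k[[x_1,\dots,x_n]]$. Let
$$B=k[x_1^{-1},\dots,x_n^{-1}]=\bigoplus_{j\geq0}B_j$$
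be the injective hull of $k$, where $B_j$ consists of the forms of degree $j$ in the $x_i^{-1}$. Thus $x_iB_j\subset B_{j-1}$.

The subspaces $X^j:=E_+^jX$ form a decreasing chain of DG submodules, with $X^{d-1}=0$. Define
$$C':=\bigoplus_{j\geq0}B_j\otimes_kX^j\ \subset\ B\otimes_kX.$$
We let $S$ act on the first factor, and $\partial$ and the $e_i$ on the second. All these operators preserve $C'$. Only the terms with $j\leq d-2$ are nonzero, so
\begin{equation}\label{killed}
\gm^{d-1}C'=0.
\end{equation}
In particular $\partial e_i+e_i\partial=0=f_i$ on $C'$, and $C'$ is a DG $A$-module. We put $C=\Sigma^{-n}C'$, which gives the assertion about degrees.

Let $Q'=\Sigma^nQ$ be the minimal resolution of $C'$, and let $K$ be the Koszul complex on $x_1,\dots,x_n$. The maps
\begin{equation}\label{zigzag}
k\otimes_SQ'\longleftarrow K\otimes_SQ'\longrightarrow K\otimes_SC'
\end{equation}
are quasi-isomorphisms of DG modules over $K\otimes_SA$. Since $f_i\in\gm^d$, we can choose $z_i\in\gm^{d-1}K_1$ with $\partial z_i=f_i$. The elements $1\otimes e_i-z_i\otimes1$ are cycles of degree $1$, so they define a map of DG $k$-algebras $E\to K\otimes_SA$. Through this map, \eqref{zigzag} becomes a diagram of DG $E$-modules. On the left we get the usual action. On the right $z_i$ acts as zero by \eqref{killed}, so $E$ acts only through $X$.

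It remains to decompose $K\otimes_SC'$. Write $K\otimes_SB=\bigoplus_jL_j$, where $L_j=\wedge k^n\otimes_kB_j$. Then $\partial L_j\subset L_{j-1}$. This complex is the graded dual of a Koszul complex over $k[x_1,\dots,x_n]$. Its homology is therefore one-dimensional, spanned by an element $s\in L_0$ of homological degree $n$. For $j\geq1$ choose a graded complement $N_j$ to the cycles in $L_j$. We then have
$$L_0=ks\oplus\partial N_1,\qquad L_j=N_j\oplus\partial N_{j+1}\quad(j\geq1).$$
This gives a decomposition of DG $E$-modules
$$K\otimes_SC'=\bigoplus_{j\geq0}L_j\otimes X^j=(s\otimes X)\ \oplus\ \bigoplus_{j\geq1}\Big(N_j\otimes X^j\ \oplus\ \partial N_j\otimes X^{j-1}\Big).$$

The first summand is $\Sigma^nX$. The summand with index $j$ contains the acyclic DG submodule $(N_j\oplus\partial N_j)\otimes X^j$, with quotient $\partial N_j\otimes(X^{j-1}/X^j)$. This quotient is annihilated by $E_+$, so it is quasi-isomorphic to its homology. The proposition follows, with
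\begin{equation}\label{V}
V=\Sigma^{-n}\bigoplus_{j=1}^{d-1}\partial N_j\otimes_kH(X^{j-1}/X^j).
\end{equation}
\end{proof}

\begin{cor}\label{Lreal}
If $X$ is a finite-dimensional DG $E$-module with $E_+^{d-1}X=0$, then $H(\LL X)$ is stably realizable.
\end{cor}

\begin{proof}
Apply Lemma~\ref{trunc}(ii) to the DG module of Proposition~\ref{main}, and note that $\LL(V)$ is free with zero differential.
\end{proof}

\section{Modules with prescribed Tor and Ext}\label{S4}

Let $T$ be a graded $E$-module with minimal free resolution $\F$. If we regard $T$ as a DG module with zero differential, then its minimal resolution is $\Tot\F=\bigoplus_i\Sigma^iF_i$. A generator of $F_i$ of degree $b$ has degree $b+i$ in $\Tot\F$.

For a copy of $k$ in degree $a$ the resolution is linear, so the generators of $F_i$ have total degree $a+2i$. Hence the homology of $(\Tot\F)\langle j\rangle$ is a shift of $\Omega^i_E(k)$, where $i$ is the least non-negative integer with $a+2i\geq j$.

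Now apply Proposition~\ref{main} to a module $X$ with zero differential and minimal free resolution $\F$. The DG module $\overline Q=k\otimes_SQ$ is a minimal resolution of $X\oplus V$. By uniqueness, it is the direct sum of $\Tot\F$ and the minimal resolution of $V$. Thus for every $j$ we have
\begin{equation}\label{split}
H(\overline Q\langle j\rangle)\cong H\big((\Tot\F)\langle j\rangle\big)\oplus(\text{a standard module}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $X=T$ in Proposition~\ref{main}. Then $C_i=0$ for $i>0$, so Lemma~\ref{trunc} gives a module $M$ with $\Tor^S(M,k)\cong H(\overline Q\langle0\rangle)$. Since $T$ is zero in negative degrees, $(\Tot\F)\langle0\rangle=\Tot\F$, and this has homology $T$. Now use \eqref{split}.
\end{proof}

In Example~\ref{ex}, the spaces $\partial N_1$ and $\partial N_2$ have dimensions $(1,2)$ and $(2,3)$ in degrees $(0,1)$. By \eqref{V}, the module $V$ has dimensions $1,4,3$ in degrees $-2,-1,0$. These three parts give the summands $E_+(1)$, $(E_+)^{\oplus4}$ and $k^3$.

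For high syzygies a smaller order is enough, because the last layer of $T$ may be discarded.

\begin{prop}\label{high}
If $d\geq c\geq4$, then condition {\rm(ii)} of Theorem~\ref{B} holds.
\end{prop}

\begin{proof}
Let $\F$ be the minimal free resolution of $T$. By hypothesis $F_i$ is generated in degrees $i$ and $i+1$. Free summands of $T$ do not affect its syzygies, so we may assume that there are none. As $E$ is self-injective, this gives $E_+^cT=0$. Hence $N:=E_+^{c-1}T$ is trivial, and it is the direct sum of its homogeneous components $N_a$, where $a\geq c-1\geq3$.

We apply Proposition~\ref{main} to $X=T/N$. Let $\G^a$ be the linear resolution of $N_a$. The module $G^a_i$ is generated in degree $a+i>i+1$. So the mapping cone $\F'$ of a comparison map $\bigoplus_a\G^a\to\F$ is the minimal free resolution of $X$.

In $\Tot\F'$, the generators of $F_i$ have degrees $2i$ and $2i+1$, and those of $G^a_i$ have degree $a+2i+1$. Fix a large $j$, and define $i_a$ by the condition $a+2i_a+1\in\{2j,2j+1\}$. Since $a\geq3$, we have $i_a\leq j-2$. Up to shift, $(\Tot\F')\langle2j\rangle$ is the total complex of the mapping cone of
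$$\bigoplus_a\G^a_{\geq i_a}\longrightarrow\F_{\geq j}.$$
This cone has homology $\Omega^j_E(T)$ in homological degree $j$. The rest of its homology consists of the standard modules $\Omega_E^{i_a}(N_a)$, in homological degrees $i_a+1<j$. The homology of the total complex is the direct sum of these modules. Lemma~\ref{trunc}(i) and \eqref{split} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}{\rm(i)}]
Consider $Y=U\otimes_kE^\vee$, with differential $-\sum\chi_i\otimes e_i^\vee$ and operators $1\otimes e_i^\vee$. It is the dual of a DG $E$-module, and its homology is $\Tor^{\CR}(U,k)$. The complex $\LL(Y^\vee)$ is $\CR\otimes_kU\otimes_kE^\vee$ with differential
$$\sum(\chi_i\otimes1-1\otimes\chi_i)\otimes e_i^\vee.$$
This is the Koszul resolution of $U$ by free $\CR$-modules, with $i$-th term $\CR\otimes U\otimes E_i^\vee$.

Give $U^a\otimes E_i^\vee$ weight $a+2i$. The differential of $Y$ preserves weight, and the $e_i^\vee$ lower it. Let $Y'\subset Y$ be the part of weight at most $w$. It is finite-dimensional, and for large $w$ the inclusion is a quasi-isomorphism. So $\CR\otimes Y'$ is a resolution of $U$ by finitely generated free modules.

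Let $Y''\subset Y'$ be the part with $i\leq d-2$, and set $X=(Y'')^\vee$. Then $E_+^{d-1}X=0$, and $\LL(X)$ is our resolution cut off after step $d-2\geq1$. Its homology is the direct sum of $U$ and a shift of a $(d-1)$-st syzygy of $U$. That syzygy is free, since $\pd U\leq d-1$. Now apply Corollary~\ref{Lreal}.
\end{proof}

\section{An obstruction from matrix factorizations}\label{S5}

In this section complexes are graded by $\mathbb Z/2$, and their terms need not be finitely generated. We first treat the local situation.

\begin{lemma}\label{ghost}
Let $O$ be a regular local ring of dimension $m$, and let $d\geq2$. Suppose that $G_1,\dots,G_d$ are complexes of free $O$-modules, that $G_d$ is acyclic, and that there are exact sequences
$$0\to G_1\to G_j\to G_{j-1}\to0\qquad(2\leq j\leq d).$$
Suppose also that $H(G_1)=N\oplus L$, where $L$ is free and $N$ is a nonzero module of finite length in even degree. Then $m\leq d-1$. If $d=2$, then $m=0$.
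\end{lemma}

\begin{proof}
If $d=2$, then the even and odd homology of $G_1$ are isomorphic. Hence $N$ is free, and $m=0$. For the general statement, assume that $m\geq d$.

For an $O$-module $Z$ and $\epsilon\in\mathbb Z/2$, put $\CH^\epsilon(G,Z)=H^\epsilon(\Hom_O(G,Z))$. Let
$$0\to O\to J^0\to\cdots\to J^m\to0$$
be the minimal injective resolution. Break it into exact sequences
$$0\to Z_{i+1}\to J^{m-i-1}\to Z_i\to0\qquad(0\leq i\leq m-1),$$
with $Z_0=J^m$ and $Z_m=O$. For a free complex $G$ these give connecting maps
$$\delta:\CH^\epsilon(G,Z_i)\to\CH^{\epsilon+1}(G,Z_{i+1}).$$

Regard $L$ as a complex with zero differential, so that $\delta=0$ for $G=L$. Lift the inclusion $L\subset H(G_1)$ to a map $L\to G_1$, and let $G'$ be its cone. Then $H(G')=N$, so $\CH(G',J^q)=\Hom_O(N,J^q)$. This is zero for $q<m$, and is nonzero and even for $q=m$. It follows that all the maps $\delta$ for $G'$ are isomorphisms, and that
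\begin{equation}\label{parity}
\CH^{i}(G',Z_i)\neq0,\qquad\CH^{i+1}(G',Z_i)=0\qquad(0\leq i\leq m).
\end{equation}
We will use the exact sequences
\begin{equation}\label{les}
\CH^{\epsilon-1}(L,Z)\to\CH^\epsilon(G',Z)\to\CH^\epsilon(G_1,Z)\to\CH^\epsilon(L,Z).
\end{equation}

\smallskip
\emph{Step 1: $\delta^i$ is nonzero on $\CH^0(G_1,Z_0)$ for $i\leq m-1$.}
Every element of $\CH(L,Z_i)$ lifts to $\CH(L,J^{m-i-1})$, and $\CH(G',J^{m-i-1})=0$. So the first map in \eqref{les} is zero for $Z=Z_i$, and the second is injective. The claim now follows from the corresponding statement for $G'$.

\smallskip
\emph{Step 2: $\delta$ is zero on $\CH^{i+1}(G_1,Z_i)$ for $i\leq m-1$.}
An element of the image restricts to zero on $L$. By \eqref{les} it comes from $\CH^{i+2}(G',Z_{i+1})$, which vanishes by \eqref{parity}.

\smallskip
\emph{Step 3: $\delta^j$ is zero on $\CH^{i+1}(G_j,Z_i)$ for $1\leq j\leq d$ and $i+j\leq m$.}
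The case $j=1$ is Step 2. Let $j>1$ and $\alpha\in\CH^{i+1}(G_j,Z_i)$. By Step 2, the class $\delta\alpha$ restricts to zero on $G_1$. It therefore comes from $\CH^{i+2}(G_{j-1},Z_{i+1})$, on which $\delta^{j-1}$ vanishes by induction.

\smallskip
The cycles of $G_d$ are syzygies of every order, so they are projective, and $G_d$ is contractible. The sequence $0\to G_1\to G_d\to G_{d-1}\to0$ thus yields isomorphisms
$$\CH^\epsilon(G_1,Z)\cong\CH^{\epsilon+1}(G_{d-1},Z),$$
which commute with $\delta$ up to sign. By Step 3, $\delta^{d-1}$ is zero on $\CH^0(G_1,Z_0)$. Since $d-1\leq m-1$, this contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}{\rm(ii)}]
Suppose that $\Ext_R(M,k)$ agrees with $U\oplus P$ in high degrees, where $P$ is free. We may replace $S$ by the completion of $S[v]_{\gm S[v]}$, where $v$ is a variable. This extends scalars from $k$ to $k(v)$, and it preserves $d$, the hypotheses, and the height of $\gp$. So we may assume that $S=k[[x_1,\dots,x_n]]$ with $k$ infinite.

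Since $\gp$ has order $d$, there is a point $a\in k^n$ with
$$\lambda:=\sum\bar f_i(a)\chi_i\notin\gp.$$
Map $S$ to $k[[t]]$ by $x_j\mapsto a_jt$. The image of $f_i$ is $t^du_i$, where $u_i(0)=\bar f_i(a)$. Put $O=\CR_\gp$ and $u=\sum\chi_i\otimes u_i\in O\otimes_kk[[t]]$. Then $u\equiv\lambda$ modulo $t$, so $u$ is a unit modulo $t^d$.

Let $F$ be the minimal resolution of $M$ as a DG $A$-module. Consider
$$Y=O\otimes_k\bigoplus_i\Hom_S(F_i,k[[t]]),\qquad D=\partial^*+\sum\chi_ie_i^*,$$
where $^*$ denotes the transpose and $Y$ is graded by the parity of $i$. We have
$$D^2=\sum\chi_if_i=t^du.$$
For $1\leq j\leq d$, the quotient $G_j=Y/t^jY$ is therefore a complex of free $O$-modules. As $t$ is a nonzerodivisor on $Y$, multiplication by $t^{j-1}$ gives exact sequences $0\to G_1\to G_j\to G_{j-1}\to0$.

The complex $G_d$ is acyclic. Indeed, if $Dy=t^dy'$, then applying $D$ and cancelling $t^d$ gives $uy=Dy'$. So $y$ is a boundary modulo $t^d$.

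Finally, $G_1=\LL(k\otimes_SF)_\gp$. Since $\lambda\notin\gp$, truncation does not affect localization at $\gp$, and \eqref{shamash} gives $H(G_1)=U_\gp\oplus P_\gp$. The module $U_\gp$ is nonzero, even, and of finite length. Thus Lemma~\ref{ghost} applies, with $m=\height\gp$.
\end{proof}

\section{The threshold}\label{S6}

Number the equations so that $f_1\notin\gm^{d+1}$. The prime $\gp=(\chi_2,\dots,\chi_c)$ then has order $d$ and height $c-1$.

\begin{thm}\label{extthr}
For $c\geq2$, the following conditions are equivalent.
\begin{enumerate}
\item $d\geq\max\{3,c\}$.
\item Every graded $\CR$-module is stably realizable.
\item The module $\CR/\gp$ is stably realizable.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). Dividing a graded module $U$ by its largest submodule of finite length does not change it in high degrees. The quotient has projective dimension at most $c-1\leq d-1$, so Theorem~\ref{C}(i) gives (ii). Clearly (ii) implies (iii). If (iii) holds, then Theorem~\ref{C}(ii) gives $c-1\leq d-1$ and $d\neq2$.
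\end{proof}

To complete the proof of Theorem~\ref{B} we need the following results of \cite[Section 4 and Theorem 9.4]{EPS}. Suppose that $k$ is infinite and that $N$ is a sufficiently high syzygy of an $R$-module. Then $\Tor^S(N,k)$ is generated in degrees $0$ and $1$. If $T'$ is the submodule generated in degree $0$, and $T''$ is the quotient by $T'$, then
\begin{equation}\label{eps}
\Ext_R^{\even}(N,k)\cong H(\LL T'),\qquad\Ext_R^{\odd}(N,k)\cong H(\LL T'').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{B}]
Conditions (i) and (iii) are equivalent by Theorem~\ref{extthr}, and (i) implies (ii) by Proposition~\ref{high}.

Assume (ii), and apply it to $T=E/(e_1)$. This module has a linear resolution, and $\Omega^j_E(T)(j)\cong T$ for all $j$. Let $M$ be the resulting $R$-module. After extending the residue field as in Section~\ref{S5}, we may use \eqref{eps} for $N=\Omega^{2j}_RM$ with $j$ large.

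Each $\Omega^i_E(k)$ is generated in a single degree. Hence $T'=T\oplus W'$ and $T''=W''$, with $W'$ and $W''$ standard. Since $\LL(k)=\CR$ and $H(\LL E)=k$, the modules $H(\LL W')$ and $H(\LL W'')$ agree with free modules in high degrees. The complex $\LL(T)$ is the Koszul complex on $\chi_2,\dots,\chi_c$, with homology $\CR/\gp$. Thus $\CR/\gp$ is stably realizable, and Theorem~\ref{extthr} gives $d\geq c$.
\end{proof}

Below the threshold, Theorem~\ref{C} still gives an exact answer for Cohen-Macaulay modules when the equations all have the same order.

\begin{cor}
Suppose that $d\geq3$ and that $\bar f_1,\dots,\bar f_c$ are linearly independent, as they are for a regular sequence of forms of degree $d$. Let $U$ be a graded Cohen-Macaulay $\CR$-module of positive dimension, concentrated in even degrees. Then $U$ is stably realizable if and only if its codimension is less than $d$.
\end{cor}

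\begin{proof}
Every homogeneous prime other than $(\chi_1,\dots,\chi_c)$ has order $d$. The minimal primes of $U$ all have height $\pd U$. So the two parts of Theorem~\ref{C} give the two implications.
\end{proof}

\begin{cor}
Let $G=(\mathbb Z/p)^c$ with $c\geq3$, and let $k$ have characteristic $p$. Every graded module over the ring of CI operators of $kG$ is stably realizable if and only if $p\geq c$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{extthr} to $kG\cong k[[x_1,\dots,x_c]]/(x_1^p,\dots,x_c^p)$, for which $d=p$.
\end{proof}

\begin{thebibliography}{ABIM}

\bibitem[Av]{Av} L. L. Avramov: Infinite free resolutions, in: Six Lectures on Commutative Algebra, {\sl Progr. Math.} {\bf 166}, Birkh\"auser, 1998, 1--118.

\bibitem[AB]{AB} L. L. Avramov and R.-O. Buchweitz: Homological algebra modulo a regular sequence with special attention to codimension two, {\sl J. Algebra} {\bf 230} (2000), 24--67.

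\bibitem[ABIM]{ABIM} L. L. Avramov, R.-O. Buchweitz, S. B. Iyengar and C. Miller: Homology of perfect complexes, {\sl Adv. Math.} {\bf 223} (2010), 1731--1781.

\bibitem[AI1]{AI1} L. L. Avramov and S. B. Iyengar: Constructing modules with prescribed cohomological support, {\sl Illinois J. Math.} {\bf 51} (2007), 1--20.

\bibitem[AI2]{AI2} L. L. Avramov and S. B. Iyengar: Cohomology over complete intersections via exterior algebras, in: Triangulated Categories, {\sl London Math. Soc. Lecture Note Ser.} {\bf 375}, 2010, 52--75.

\bibitem[ASY]{ASY} L. L. Avramov, A. Seceleanu and Z. Yang: Polynomial growth of Betti sequences over local rings, arXiv preprint, 2022.

\bibitem[BP]{BP} D. Benson and J. Pevtsova: A realization theorem for modules of constant Jordan type and vector bundles, {\sl Trans. Amer. Math. Soc.} {\bf 364} (2012), 6459--6478.

\bibitem[Be]{Be} P. A. Bergh: On support varieties for modules over complete intersections, {\sl Proc. Amer. Math. Soc.} {\bf 135} (2007), 3795--3803.

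\bibitem[Ei]{Ei} D. Eisenbud: Homological algebra on a complete intersection, with an application to group representations, {\sl Trans. Amer. Math. Soc.} {\bf 260} (1980), 35--64.

\bibitem[EPS]{EPS} D. Eisenbud, I. Peeva and F.-O. Schreyer: Tor as a module over an exterior algebra, arXiv:1810.04999.

\bibitem[IW]{IW} S. B. Iyengar and M. E. Walker: Examples of finite free complexes of small rank and small homology, {\sl Acta Math.} {\bf 221} (2018), 143--158.

\bibitem[Jo]{Jo} D. A. Jorgensen: Rank varieties over the generic hypersurface I, arXiv:2605.17736.

\bibitem[Ke]{Ke} G. M. Kelly: Chain maps inducing zero homology maps, {\sl Proc. Cambridge Philos. Soc.} {\bf 61} (1965), 847--854.

\end{thebibliography}

\end{document}
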